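\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Stability of the upper bound of quantum discord and the Luo-Fu-Li conjecture for a measured qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum discord $D(A|B)$ is at most the entropy $S(B)$ of the measured subsystem, and equality is known to hold exactly when the Araki-Lieb gap $\Delta=S(B)+S(AB)-S(A)$ vanishes. We strengthen this result in two ways. First, we bound $S(B)-D(A|B)$ from below by explicit functions of $\Delta$ for all finite-dimensional states. One bound is linear, with a coefficient that is optimal up to a universal factor for every mixed marginal on $B$. Another determines, up to an additive constant, the largest gap allowed by given values of $S(B)-D(A|B)$ and of the measured dimension. Second, when $B$ is a qubit and $A$ is arbitrary, we prove that the discord is at most the entanglement of assistance. Hence $D(A|B)\le\min\{S(A),S(B)\}$, and we show that equality holds if and only if $|S(A)-S(B)|=S(AB)$. This proves the conjecture of Luo, Fu and Li for a measured qubit, and in particular for all two-qubit states.
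\end{abstract}

\maketitle

\section{Introduction}

Quantum discord is the part of the mutual information of a bipartite state that is lost when one subsystem is measured~\cite{OZ,HV}. It never exceeds the entropy of that subsystem, $D(A|B)\le S(B)$. Xi, Lu, Wang and Li~\cite{Xi} proved that this bound is saturated if and only if $S(A)-S(B)=S(AB)$, an equality case of the Araki-Lieb inequality~\cite{AL}. By a result of Zhang and Wu~\cite{ZW}, the support of $\rho^A$ then factorizes into two parts $A^L$ and $A^R$, with
\begin{equation}
\rho^{AB}=\rho^{A^L}\otimes|\psi\rangle\langle\psi|^{A^RB}.\label{eq:form}
\end{equation}

This characterization leaves two questions. The first is how far below $S(B)$ the discord must lie when the Araki-Lieb equality fails. Some information follows from work on locally accessible correlations. A state with little measured correlation is close to a product state, with a loss polynomial in the dimension~\cite{Lock}. The optimal data hiding estimate~\cite{CLP} and Pinsker's inequality give such a conclusion for $B$ and the environment when $S(B)-D(A|B)\ll d^{-2}$, where $d$ is the dimension of $B$. In a related problem, Wolff \emph{et al.}~\cite{Wolff} bounded the entanglement-assisted capacity of a channel by $O(d^2/\ln d)$ times its Holevo capacity. Those quantities are optimized over the input, whereas for discord the marginal $\rho^B$ is fixed. We give explicit remainder terms for the discord bound. They show that the correct threshold is $d^{-1}$, and that the best linear remainder is governed by the smallest nonzero eigenvalue of $\rho^B$.

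The second question is whether $S(B)$ can be replaced by $\min\{S(A),S(B)\}$, as conjectured by Luo, Fu and Li~\cite{LFL}. Li and Luo~\cite{LL} disproved this in general, using states whose entanglement of formation exceeds their mutual information~\cite{HLW}; see also Ref.~\cite{RF}. The low-dimensional case was left open in Ref.~\cite{Xi}, where only a sufficient condition for $D(A|B)=S(A)$ was obtained. The conjectured bound is known for separable states~\cite{ZW}, for two-qubit states of rank two~\cite{Giorgi}, and when $A$ is not entangled with the environment~\cite{Liu}. To our knowledge it has remained open for general two-qubit states. We prove a stronger inequality whenever the measured subsystem is a qubit, and show that the sufficient condition of Ref.~\cite{Xi} is then also necessary.

Section~\ref{sec:review} collects the definitions and tools. In Sec.~\ref{sec:main} we prove the remainder terms, examine their optimality, and treat the measured qubit. We conclude in Sec.~\ref{sec:concl}.

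\section{Review of quantum discord and relative entropy}
\label{sec:review}

All systems are finite dimensional and all logarithms are natural. We write $S(X)$ for the von Neumann entropy of $\rho^X$, $h$ for the binary entropy, and $I(A:B)=S(A)+S(B)-S(AB)$. A positive operator valued measure (POVM) on $B$ leaves $A$ in states $\rho^A_i$ with probabilities $p_i$. Its Holevo quantity is $\chi_A=S(A)-\sum_ip_iS(\rho_i^A)$. The classical correlation and the discord are
\begin{equation}
J(A|B)=\max\chi_A,\quad D(A|B)=I(A:B)-J(A|B).
\end{equation}
The maximum runs over POVMs, which can be taken to have rank one by concavity of the entropy.

The entanglement of formation $E_F(A:B)$ and the entanglement of assistance $E_a(A:B)$~\cite{EoA} are the minimum and the maximum of $\sum_wp_wS(\psi_w^A)$ over the decompositions $\rho^{AB}=\sum_wp_w\psi_w$ into pure states. By concavity, $E_a(A:B)\le\min\{S(A),S(B)\}$.

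For positive operators of equal trace, let $S(P\|Q)=\Tr P(\ln P-\ln Q)$. We will use the Kubo-Mori quadratic form. If $W>0$ has eigenvalues $w_a$, it is given in the eigenbasis of $W$ by
\begin{equation}
G_W(X)=\sum_{a,b}|X_{ab}|^2\,\frac{\ln w_a-\ln w_b}{w_a-w_b},\label{eq:G}
\end{equation}
where the fraction is $1/w_a$ if $w_a=w_b$. The fraction equals $\int_0^1du\,[uw_a+(1-u)w_b]^{-1}$. Completing the square gives a variational formula of the type used in Ref.~\cite{LR},
\begin{align}
G_W(X)=\int_0^1du\,\max_Y\big[&2\,\mathrm{Re}\Tr Y^\dagger X-u\Tr Y^\dagger WY\nonumber\\
&-(1-u)\Tr YWY^\dagger\big],\label{eq:var}
\end{align}
where $Y$ runs over all operators. Consequently
\begin{equation}
W\le cW'\quad\Longrightarrow\quad G_W(X)\ge G_{cW'}(X)=\frac{G_{W'}(X)}{c}.\label{eq:mono}
\end{equation}
If $Q>0$, $Q+X\ge0$ and $\Tr X=0$, then~\cite{GR,Wolff}
\begin{equation}
S(Q+X\|Q)=\int_0^1(1-t)\,G_{Q+tX}(X)\,dt\le G_Q(X).\label{eq:taylor}
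\end{equation}
The equality is Taylor's formula, and the inequality follows from $Q+tX\ge(1-t)Q$. The idea of comparing a mutual information with a Holevo quantity through $G$ is taken from Ref.~\cite{Wolff}.

\section{Improved upper bounds of quantum discord}
\label{sec:main}

\subsection{The discord deficit and the Araki-Lieb gap}

Let $E$ purify $\rho^{AB}$, and define
\begin{align}
\delta&:=S(B)-D(A|B),\\
\Delta&:=S(B)+S(AB)-S(A)=I(B:E).
\end{align}
A rank-one measurement on $B$ leaves $AE$ in a pure state, so $S(\rho_i^A)=S(\rho_i^E)$ and
\begin{equation}
I(A:B)-\chi_A=S(B)-\chi_E.\label{eq:each}
\end{equation}
Optimizing the measurement gives the trade-off of Ref.~\cite{Xi},
\begin{equation}
\delta=J(E|B).\label{eq:trade}
\end{equation}
Exchanging $A$ and $E$ in Eq.~(\ref{eq:each}) gives $\Delta-\chi_E\le S(B)$. Together with the nonnegativity of discord, we have
\begin{equation}
0\le\delta\le S(B),\qquad\delta\le\Delta\le\delta+S(B).\label{eq:easy}
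\end{equation}
In this notation, the saturation theorem of Ref.~\cite{Xi} says that $\delta=0$ if and only if $\Delta=0$.

\subsection{The upper bound with a remainder}

\begin{theorem}\label{thm:1}
Let $\rho^B$ have rank $d$ and smallest nonzero eigenvalue $\lambda$. Then, for any dimension of $A$,
\begin{subequations}
\begin{align}
D(A|B)&\le S(B)-\frac{\lambda}{4+2\lambda}\,\Delta,\label{eq:a}\\
D(A|B)&\le S(B)-\frac{\Delta^2}{21\,d},\label{eq:b}\\
D(A|B)&\le S(B)-\ln\frac{d+e^{\Delta-4}}{d+1}.\label{eq:c}
\end{align}
\end{subequations}
\end{theorem}

The proof rests on two lemmas. We restrict $B$ and $E$ to the supports of their marginals and abbreviate
\begin{equation}
\rho=\rho^{BE},\quad\sigma=\rho^E,\quad\tau=\rho^B\otimes\sigma,\quad X=\rho-\tau.
\end{equation}
Thus $\tau>0$, $\Tr_BX=0$ and $\Delta=S(\rho\|\tau)$. For an operator $M=\sum_{i,j}|i\rangle\langle j|\otimes M_{ij}$ on $BE$ and a vector $v\in\mathbb C^d$, we write $M_v=\sum_{i,j}\bar v_iv_jM_{ij}$. A POVM $\{|\phi\rangle\langle\phi|\}$ on $B$ then has
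\begin{equation}
\chi_E=\sum_\phi S(\rho_\phi\|\tau_\phi).\label{eq:chi}
\end{equation}
The first lemma estimates this quantity for a random basis.

\begin{lemma}\label{lem:gauss}
Let $W_t=\tau+tX$. Then
\begin{equation}
\delta\ge\int_0^1(1-t)\,G_{W_t+2\openone\otimes\sigma}(X)\,dt.\label{eq:gauss}
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a standard complex Gaussian vector in $\mathbb C^d$, with $\mathbb E\,\bar v_iv_j=\delta_{ij}$. Its direction is uniform and independent of its length, and $\mathbb E\|v\|^2=d$. The function $S(\rho_v\|\tau_v)$ is homogeneous of degree two in $v$. Its expectation therefore equals the average of Eq.~(\ref{eq:chi}) over Haar random orthonormal bases. By Eqs.~(\ref{eq:trade}) and (\ref{eq:taylor}),
\begin{equation}
\delta\ge\mathbb E\,S(\rho_v\|\tau_v)=\int_0^1(1-t)\,\mathbb E\,G_{(W_t)_v}(X_v)\,dt.
\end{equation}
Fix $t<1$ and put $W=W_t$, so that $W>0$ and $\Tr_BW=\sigma$. It suffices to show that
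\begin{equation}
\mathbb E\,G_{W_v}(X_v)\ge G_{W+2\openone\otimes\sigma}(X).\label{eq:goal}
\end{equation}

The variables $\xi_{ij}=\bar v_iv_j-\delta_{ij}$ have mean zero, and Wick's theorem gives
\begin{align}
\mathbb E\,\xi_{ij}\xi_{kl}&=\delta_{jk}\delta_{li},\\
\mathbb E\,\xi_{ij}\xi_{kl}\xi_{mn}&=\delta_{jk}\delta_{lm}\delta_{ni}+\delta_{jm}\delta_{nk}\delta_{li}.
\end{align}
For any operator $Y$ on $BE$, put $\widehat Y=\sum_{i,j}\xi_{ij}Y_{ij}$. This operation commutes with taking adjoints, and we have $X_v=\widehat X$ and $W_v=\sigma+\widehat W$. The two moment formulas yield
\begin{align}
\mathbb E\Tr\widehat Y^\dagger X_v&=\Tr Y^\dagger X,\label{eq:m2}\\
\mathbb E\Tr\widehat Y^\dagger W_v\widehat Y&=\Tr Y^\dagger(\openone\otimes\sigma)Y+\Tr Y^\dagger WY\nonumber\\
&\quad+\sum_{i,j,k}\Tr(Y^\dagger)_{ij}W_{ki}Y_{jk}.
\end{align}
The last sum equals $\Tr(Y^\Gamma)^\dagger W^\Gamma Y^\Gamma$, where $(M^\Gamma)_{ij}=M_{ji}$ is the partial transpose. Let $K_{ij}=(|i\rangle\langle j|-|j\rangle\langle i|)\otimes\openone$. The Kraus form of the Werner-Holevo map~\cite{WH} gives
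\begin{equation}
\openone\otimes\sigma-W^\Gamma=\sum_{i<j}K_{ij}WK_{ij}^\dagger\ge0.
\end{equation}
Hence the last sum is at most $\sum_{i,j}\Tr(Y_{ij})^\dagger\sigma Y_{ij}=\Tr Y^\dagger(\openone\otimes\sigma)Y$, and
\begin{equation}
\mathbb E\Tr\widehat Y^\dagger W_v\widehat Y\le\Tr Y^\dagger(W+2\openone\otimes\sigma)Y.\label{eq:m3}
\end{equation}
The same inequality holds with $Y$ and $Y^\dagger$ exchanged.

For each $u$, insert $\widehat Y$ as the trial operator in Eq.~(\ref{eq:var}) for $G_{W_v}(X_v)$, and take the expectation using Eqs.~(\ref{eq:m2}) and (\ref{eq:m3}). Maximizing over $Y$ and integrating over $u$ gives Eq.~(\ref{eq:goal}).
\end{proof}

The second lemma compares this integral with $\Delta$. It allows the small eigenvalues of $\rho^B$ to be raised to a level $\eta$ at a controlled cost.

\begin{lemma}\label{lem:master}
Let $\beta_1,\dots,\beta_d$ be the nonzero eigenvalues of $\rho^B$. For every $\eta>0$,
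\begin{equation}
\Delta\le\Big(2+\frac4\eta\Big)\delta+R(\eta),\label{eq:master}
\end{equation}
where $R(\eta)=\eta\sum_{i:\,\beta_i<\eta}h(\beta_i/\eta)$. Moreover,
\begin{equation}
R(\eta)\le\min\{d\eta\ln2,\;1+\ln(1+d\eta)\}.\label{eq:R}
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the positive part of $\eta\openone-\rho^B$, and let $m=\Tr P\le d\eta$. Put
\begin{equation}
\rho'=\rho+P\otimes\sigma,\qquad\tau'=\tau+P\otimes\sigma,
\end{equation}
and $W_t'=\tau'+tX=(1-t)\tau'+t\rho'$. We have $W_t'\ge W_t$ and $W_t'\ge(1-t)\eta\,\openone\otimes\sigma$, so
\begin{equation}
W_t+2\openone\otimes\sigma\le\frac{1+2/\eta}{1-t}\,W_t'.
\end{equation}
By Eq.~(\ref{eq:mono}), the function
\begin{equation}
f(t)=(1-t)\,G_{W_t'}(X)=G_{\tau'+\frac t{1-t}\rho'}(X)
\end{equation}
is nonincreasing. By Eq.~(\ref{eq:taylor}), its integral over $[0,1]$ is $S(\rho'\|\tau')$. Lemma~\ref{lem:gauss}, followed by Chebyshev's integral inequality for the nonincreasing functions $1-t$ and $f$, gives
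\begin{equation}
\Big(1+\frac2\eta\Big)\delta\ge\int_0^1(1-t)f(t)\,dt\ge\frac12S(\rho'\|\tau').\label{eq:cheb}
\end{equation}

Next, introduce a classical bit $C$ and the state
\begin{equation}
\omega^{CBE}=\frac{|0\rangle\langle0|\otimes\rho+|1\rangle\langle1|\otimes P\otimes\sigma}{1+m}.
\end{equation}
Here $C$ is independent of $E$, so $(1+m)I(CB:E)_\omega=\Delta$. Also $(1+m)I(B:E)_\omega=S(\rho'\|\tau')$. Since $C$ is classical, the conditional entropy $S(C|BE)_\omega$ is nonnegative. The chain rule then gives
\begin{align}
\Delta-S(\rho'\|\tau')&=(1+m)\big[S(C|B)_\omega-S(C|BE)_\omega\big]\nonumber\\
&\le(1+m)S(C|B)_\omega=R(\eta).
\end{align}
The last equality holds because $P$ commutes with $\rho^B$. With Eq.~(\ref{eq:cheb}), this proves Eq.~(\ref{eq:master}).

The first estimate in Eq.~(\ref{eq:R}) follows from $h\le\ln2$. For the second, let
\begin{equation}
g(m)=(1+m)\ln(1+m)-m\ln m.\label{eq:g}
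\end{equation}
Then $R(\eta)\le(1+m)S(C)_\omega=g(m)\le1+\ln(1+m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For $\eta=\lambda$ we have $R(\eta)=0$, and Lemma~\ref{lem:master} gives Eq.~(\ref{eq:a}). If $\delta=0$, this forces $\Delta=0$ and the other bounds hold. Assume from now on that $\delta>0$.

Take $\eta=2\sqrt{\delta/(d\ln2)}$. Since $\delta\le\ln d\le d/e$, Lemma~\ref{lem:master} gives
\begin{equation}
\Delta\le2\delta+4\sqrt{d\delta\ln2}\le\Big(\frac2{\sqrt e}+4\sqrt{\ln2}\Big)\sqrt{d\delta}.
\end{equation}
The constant is less than $4.55<\sqrt{21}$, which proves Eq.~(\ref{eq:b}).

Equation~(\ref{eq:c}) is equivalent to $\Delta\le\Phi_d(\delta)+4$, where
\begin{equation}
\Phi_d(\delta)=\ln\big[1+(d+1)(e^\delta-1)\big].
\end{equation}
If $\delta\le1/4$, take $\eta=4\delta$. Then
\begin{equation}
\Delta\le2\delta+2+\ln(1+4d\delta)\le\tfrac52+\ln4+\Phi_d(\delta),
\end{equation}
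and $\frac52+\ln4<4$. If $\delta>1/4$, then
\begin{equation}
\Phi_d(\delta)\ge\ln d+\delta+\ln(1-e^{-1/4})\ge\Delta-2,
\end{equation}
where we used Eq.~(\ref{eq:easy}).
\end{proof}

Either of the first two bounds contains the saturation theorem of Ref.~\cite{Xi}. They also show that the structure in Eq.~(\ref{eq:form}) is stable. Let $F(\rho_1,\rho_2)=\|\sqrt{\rho_1}\sqrt{\rho_2}\|_1^2$ be the fidelity.

\begin{corollary}\label{cor:fid}
There are an isometry $V$ from $A$ into a system $A^LA^R$ and a state $\omega$ of the form~(\ref{eq:form}) such that
\begin{equation}
-\ln F(V\rho^{AB}V^\dagger,\omega)\le\min\Big\{\Big(2+\frac4\lambda\Big)\delta,\sqrt{21d\delta}\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
The relative entropy dominates $-\ln F$~\cite{ML}, so $F(\rho,\tau)\ge e^{-\Delta}$. Purify $\tau$ by $|\psi\rangle^{A^RB}|\varphi\rangle^{A^LE}$, with $\dim A^L\ge\dim A$. By Uhlmann's theorem, some isometry $V$ on $A$ maps the pure state of $ABE$ to a vector whose squared overlap with this one is $F(\rho,\tau)$. Tracing out $E$ cannot decrease the fidelity. It remains to bound $\Delta$ by Theorem~\ref{thm:1}.
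\end{proof}

Thus, once $S(B)-D(A|B)\ll1/d$, the measured subsystem is nearly purified by a part of $A$, however large $A$ and the environment are.

\subsection{Optimality of the remainder}

We give two families of examples for $d\ge2$. In each we specify $\rho^{BE}$ and let $A$ be a purifying system.

\emph{Antisymmetric states.} These are familiar from data hiding~\cite{EW}. Let $\mathcal H_B=\mathbb C^d$ and $\mathcal H_E=\wedge^k\mathbb C^d$, with $0\le k\le d-1$. Let $\rho^{BE}$ be proportional to the projector $Q$ onto $\wedge^{k+1}\mathbb C^d\subset\mathcal H_B\otimes\mathcal H_E$. Both marginals are maximally mixed. For a unit vector $\phi$, the operator $(k+1)Q_\phi$ is the projector onto $\wedge^k(\phi^\perp)$. Every outcome of a rank-one POVM therefore leaves $E$ with entropy $\ln\binom{d-1}k$. Counting dimensions, we find
\begin{equation}
\delta=\ln\frac d{d-k},\qquad\Delta=\ln\frac{d(k+1)}{d-k}=\Phi_d(\delta).
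\end{equation}
These states would saturate Eq.~(\ref{eq:c}) if the constant $4$ were removed. As $k$ increases, $\delta$ runs from $0$ to $\ln d$, and consecutive values of $\Delta$ differ by at most $\ln4$. Hence, for $0\le\delta_0\le\ln d$,
\begin{equation}
\Phi_d(\delta_0)-\ln4\le\sup\Delta\le\Phi_d(\delta_0)+4,
\end{equation}
where the supremum is over all states with $\operatorname{rank}\rho^B=d$ and $\delta\le\delta_0$.

The same family shows that the threshold $1/d$ in Corollary~\ref{cor:fid} is of the right order. Any purification of a state of the form~(\ref{eq:form}) has a product marginal on $B$ and the environment. In a product state the expectation of $Q$ is at most $1/(k+1)$. By Uhlmann's theorem, $F(V\rho^{AB}V^\dagger,\omega)\le1/(k+1)$ for all $V$ and all such $\omega$. For $k=1$ the fidelity is at most $1/2$, although $\delta\le1/(d-1)$.

\emph{States with a prescribed marginal.} Let $\rho^B$ have arbitrary eigenvalues $\beta_1\ge\dots\ge\beta_d=\lambda$, and put $\kappa=\beta_1/\lambda$. Let $L$ be the set of the last $k$ indices, $1\le k<d$, and let $\epsilon=\sum_{j\in L}\beta_j$. Fix $0<s\le1$ and put $Z=1-\epsilon+s\epsilon$. Let $\sigma$ be diagonal on $\mathbb C^d$, with $\sigma_i=\beta_i/Z$ for $i\notin L$ and $\sigma_j=s\beta_j/Z$ for $j\in L$. Define $\rho^{BE}=\rho^B\otimes\sigma+X$, where
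\begin{equation}
X=\sum_{i\notin L,\,j\in L}\sqrt{\beta_i\beta_j\sigma_i\sigma_j}\,\big(|ij\rangle\langle ji|+|ji\rangle\langle ij|\big).
\end{equation}
Both partial traces of $X$ vanish. On the span of $|ij\rangle$ and $|ji\rangle$, adding $X$ turns the block $(\beta_i\beta_j/Z)\operatorname{diag}(s,1)$ into a positive block of rank one. So $\rho^{BE}$ is a state, and with $g$ as in Eq.~(\ref{eq:g}),
\begin{equation}
\Delta=\frac{\epsilon(1-\epsilon)}Z\,g(s).
\end{equation}
We have $1\le\sigma_i/\sigma_j\le\kappa/s$ for $i\notin L$ and $j\in L$. Equation~(\ref{eq:G}) and the inequality $x\ln x/(x-1)\le1+\ln x$ for $x\ge1$ give
\begin{equation}
G_\sigma(X_\phi)\le2\ln\Big(\frac{e\kappa}s\Big)\langle\phi|\rho^B|\phi\rangle\sum_{j\in L}\beta_j\sigma_j|\phi_j|^2
\end{equation}
for every vector $\phi$. By Eq.~(\ref{eq:taylor}), $S(\rho_\phi\|\tau_\phi)\le G_\sigma(X_\phi)/\langle\phi|\rho^B|\phi\rangle$. Summing over any rank-one POVM, we obtain
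\begin{equation}
\delta\le\frac{2s}Z\ln\Big(\frac{e\kappa}s\Big)\sum_{j\in L}\beta_j^2.
\end{equation}

Take first $k=1$ and let $s\to0$. Since $g(s)\sim s\ln(1/s)$,
\begin{equation}
\limsup_{s\to0}\frac\delta\Delta\le\frac{2\lambda}{1-\lambda}\le4\lambda.
\end{equation}
For every mixed marginal $\rho^B$, the best coefficient of $\Delta$ in Eq.~(\ref{eq:a}) thus lies between $\lambda/5$ and $4\lambda$. In particular, there is no linear remainder with a positive coefficient depending only on $d$, even for a qubit.

Take next $s=1$, $k=\lfloor d/2\rfloor$ and $\epsilon\le1/3$, with the eigenvalues constant on $L$ and on its complement. Then $\kappa\le1/\epsilon$ and $k\ge d/3$, so
\begin{equation}
\Delta=2\epsilon(1-\epsilon)\ln2,\qquad\delta\le\frac{6\epsilon^2}d\ln\frac e\epsilon.
\end{equation}
For small $\Delta$, the remainder in Eq.~(\ref{eq:b}) is therefore optimal up to a factor $O(\ln(1/\Delta))$, uniformly in $d$.

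\subsection{A measured qubit and arbitrary two-qubit states}

We now turn to the entropy of the unmeasured subsystem.

\begin{theorem}\label{thm:2}
Let $B$ be a qubit and let $A$ have any dimension. Then
\begin{equation}
D(A|B)\le E_a(A:B)\le\min\{S(A),S(B)\}.\label{eq:LFL}
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $D(A|B)=S(A)$;
\item $S(B)-S(A)=S(AB)$;
\item $\rho^{AB}$ is pure or $\rho^A$ is pure.
\end{enumerate}
Consequently, $D(A|B)=\min\{S(A),S(B)\}$ if and only if $|S(A)-S(B)|=S(AB)$.
\end{theorem}

We need a decomposition into pure states that share a Schmidt basis on $B$. It is an instance of the known fact that a state can be decomposed into pure states while two expectation values are kept fixed~\cite{WS}. We include the short proof.

\begin{lemma}\label{lem:dec}
Let $B$ be a qubit, with $\rho^B$ diagonal in the basis $\{|0\rangle,|1\rangle\}$. Then $\rho^{AB}$ is a finite mixture of pure states whose marginals on $B$ are all diagonal in this basis.
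\end{lemma}

\begin{proof}
The states of $AB$ with a diagonal marginal on $B$ form a compact convex set. Suppose that an element $\omega$ of this set has rank $r\ge2$. The Hermitian operators on its support form a real space of dimension $r^2\ge4$. The conditions $\Tr T=0$ and $\langle0|\Tr_AT|1\rangle=0$ are three real linear equations, so they have a solution $T\ne0$ in that space. For small $t>0$, both $\omega\pm tT$ belong to the set, and $\omega$ is not extreme. All extreme points are therefore pure, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take the decomposition $\rho^{AB}=\sum_wp_w\psi_w$ of Lemma~\ref{lem:dec}, with all $p_w>0$. Its members have the form
\begin{equation}
|\psi_w\rangle=|\alpha_w\rangle|0\rangle+|\alpha_w'\rangle|1\rangle,\qquad\langle\alpha_w|\alpha_w'\rangle=0.\label{eq:schmidt}
\end{equation}
Let $\Pi$ be the dephasing of $B$ in the basis $\{|0\rangle,|1\rangle\}$. For any state $\omega$ one has $S(\omega\|\Pi\omega)=S(\Pi\omega)-S(\omega)$. By Eq.~(\ref{eq:schmidt}), this gives $S(\psi_w\|\Pi\psi_w)=S(\psi_w^A)$.

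The map $\Pi$ leaves both marginals of $\rho^{AB}$ unchanged. Measuring $B$ in this basis thus loses the mutual information $S(\Pi\rho^{AB})-S(\rho^{AB})$, known as the diagonal discord~\cite{LTL}. Joint convexity of the relative entropy now gives
\begin{align}
D(A|B)&\le S(\rho^{AB}\|\Pi\rho^{AB})\nonumber\\
&\le\sum_wp_wS(\psi_w^A)\le E_a(A:B).\label{eq:chain}
\end{align}
This proves Eq.~(\ref{eq:LFL}).

Condition 2 says that $I(A:E)=0$. In that case $\operatorname{rank}\rho^A\cdot\operatorname{rank}\rho^E=\operatorname{rank}\rho^B\le2$, which gives condition 3. Condition 3 implies condition 1, because a pure state has discord $S(A)$ and a state with pure $\rho^A$ is a product. It remains to derive condition 2 from condition 1.

Suppose that $D(A|B)=S(A)$. Equation~(\ref{eq:chain}) and strict concavity of the entropy force $\psi_w^A=\rho^A$ for all $w$. So $\rho^A$ has at most two nonzero eigenvalues, $a$ and $1-a$, with $a\ge1/2$. If $a=1$, the state is a product and condition 2 holds. If $a=1/2$, then $\ln2=D(A|B)\le S(B)\le\ln2$. Thus $\delta=0$, Theorem~\ref{thm:1} gives $S(AB)=\Delta=0$, and condition 2 holds again.

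Let $1/2<a<1$, and denote the two eigenvectors of $\rho^A$ by $|0\rangle$ and $|1\rangle$. By Eq.~(\ref{eq:schmidt}), each $|\psi_w\rangle$ is, up to a global phase, of one of the two types
\begin{subequations}
\begin{align}
&\sqrt a\,|00\rangle+e^{i\theta}\sqrt{1-a}\,|11\rangle,\\
&\sqrt a\,|01\rangle+e^{i\theta}\sqrt{1-a}\,|10\rangle.
\end{align}
\end{subequations}
Grouping the states by type gives $\rho^{AB}=q\rho_1+(1-q)\rho_2$, with orthogonal supports. Since $S(\Pi\rho^{AB})=h(q)+h(a)$, the first line of Eq.~(\ref{eq:chain}) becomes
\begin{equation}
h(a)\le h(a)-qS(\rho_1)-(1-q)S(\rho_2).
\end{equation}
Each component of nonzero weight is therefore pure, with a single phase $\theta_1$ or $\theta_2$. Diagonal unitaries on $A$ and $B$ with relative phases $x$ and $y$ shift $\theta_1$ by $x+y$ and $\theta_2$ by $x-y$. We may thus assume $\theta_1=\theta_2=0$.

Now measure $B$ in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$. Both types leave $A$ in the same pure state $\sqrt a\,|0\rangle\pm\sqrt{1-a}\,|1\rangle$. Hence $J(A|B)=S(A)$ and $D(A|B)=S(B)-S(AB)$. Together with $D(A|B)=S(A)$, this is condition 2.

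The last statement follows from this equivalence when $S(A)\le S(B)$. When $S(A)\ge S(B)$, it is the equivalence of $\delta=0$ and $\Delta=0$.
\end{proof}

The inequalities of Theorems~\ref{thm:1} and \ref{thm:2} were obtained with von Neumann measurements. They therefore also hold when the discord is defined with von Neumann measurements only, as in the original conjecture~\cite{LFL}.

For two qubits, $|S(A)-S(B)|=S(AB)$ requires that $\rho^{AB}$, $\rho^A$ or $\rho^B$ be pure. Every other two-qubit state, of any rank, satisfies
\begin{equation}
\max\{D(A|B),D(B|A)\}<\min\{S(A),S(B)\}.
\end{equation}

Theorem~\ref{thm:2} also limits the states whose entanglement of formation can exceed their total correlation.

\begin{corollary}
Every state $\rho^{AE}$ of rank at most two, in any local dimensions, satisfies $E_F(A:E)\le I(A:E)$. Equality holds only for product states.
\end{corollary}

\begin{proof}
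Purify $\rho^{AE}$ with a qubit $B$. The Koashi-Winter relation $E_F(A:E)+J(A|B)=S(A)$~\cite{KW} gives, as in Refs.~\cite{LL,RF},
\begin{equation}
I(A:E)-E_F(A:E)=S(A)-D(A|B).
\end{equation}
By Theorem~\ref{thm:2}, the right side is nonnegative and vanishes exactly when $I(A:E)=0$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have replaced the saturation condition for $D(A|B)\le S(B)$ by inequalities with explicit remainders. The linear remainder has the optimal order for every mixed marginal. The largest Araki-Lieb gap at deficit at most $\delta$ is $\ln[1+(d+1)(e^\delta-1)]$ up to an additive constant. A deficit much smaller than $1/d$ forces the state to be close to a saturating one, up to an isometry on $A$, while a deficit of order $1/d$ does not. For a measured qubit we have proved the Luo-Fu-Li bound and found all states that saturate it.

We have not determined the best numerical constants in Theorem~\ref{thm:1}, and a logarithmic factor separates Eq.~(\ref{eq:b}) from our examples. Our argument also does not decide whether $D(A|B)\le S(A)$ holds when only the unmeasured subsystem is a qubit.

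\end{document}
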